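\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}

\title{Optimal Reference Rules: A Short Proof from One Slope Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jantschgi, Nax, Pradelski and Pycia (2026) study convex adjustment costs when each action must lie in a random interval that moves with the previous action. Their main theorem says that long-run average cost is minimized by a reference rule, which projects a continuous target onto the interval. We give a short, self-contained proof. One application of H\"older's inequality shows that the undiscounted Bellman operator preserves a bound on slopes, so a fixed point solves the average cost optimality equation directly. The proof uses no discounted problem, weighted-norm contraction, ergodicity or differentiability. It yields uniqueness in the sense of the original proof, and it also shows that every optimal policy agrees with the reference rule in the long run. Examples show that the average cost criterion does not determine the policy at every state.
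\end{abstract}

\section{Introduction}

Exchanges, firms and policy makers often prefer a steady course but must choose within limits that keep moving. \citet{JNPP}, henceforth JNPP, model these limits as a random interval whose location depends on the last action. Their Theorem~1 states that under strictly convex adjustment costs the best policy is a \emph{Reference Rule}: compute a target from the last action alone, then take the feasible action nearest to it.

The form of this rule is easy to derive once future costs are summarized by a convex function of the current action. The difficulty is to construct that function, since the horizon is infinite, the future is not discounted, and states and costs are unbounded. JNPP solve a discounted problem in a weighted Banach space for each discount factor and then pass to a limit. We ask: \emph{Can the undiscounted problem be solved directly?}

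\medskip
\textbf{Illustrative example.}
Suppose that after action $x$ the feasible interval is $[\frac x2-1,\frac x2+1]$. Every action in $[-2,2]$ can be held forever at no cost, so an optimal path need never forget where it began. A proof therefore cannot rely on ergodicity of the optimal path. The decision maker is, however, always \emph{able} to forget. Starting at $x'$, she can imitate a path that starts at $x$ by choosing the same position within her own interval, and the distance between the two paths then halves every period. This limits how much better one starting point can be than another. Our proof uses a single period of this imitation.

\subsection{Summary of Results}

We prove the theorem of JNPP (Theorem~\ref{thm:main} below) under slightly weaker assumptions. Imitation shows that the Bellman operator, normalized at the origin, maps an explicit compact set of convex functions into itself. A fixed point supplies the target, and one accounting identity then gives optimality and uniqueness. Beyond elementary convexity and integration, we use only the Arzel\`a--Ascoli and Schauder--Tychonoff theorems. Appendix~\ref{app:elementary} shows how to replace the latter with a few extra lines.

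The slope bound takes the place of the weighted-norm contraction, the value iteration and the vanishing discount limit in the original proof (its Steps 1, 2.6 and 3.1). We also do without strict convexity of the value function, subgradients and the maximum theorem (its Step 5). Two points that need further argument there are proved in full here. One is the bound on relative values, which JNPP's Step 3.1 infers from a drift condition by reference to \citet{HLL}. The other is the existence of a finite target. For this, their Step 4.2 uses a lower bound that diverges as discounting vanishes whenever the optimal average cost is positive.

The word ``unique'' in the original statement needs a qualification. Read as uniqueness of the decision rule at every state among all minimizers of average cost, it is false (Appendix~\ref{app:examples}). What JNPP argue, in their Step 4.4, is that only the Reference Rule attains the minimum in the optimality equation. We prove this. We also prove that every optimal stationary policy equals the Reference Rule almost surely under each stationary distribution it induces.

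The proof keeps three ingredients from JNPP: preservation of convexity, projection onto the interval, and a telescoping sum. Solving average cost equations by a fixed point theorem is an established method; see \citet{FST} and \citet{FS} for discrete state spaces. The use of a compact set of Lipschitz functions modulo constants comes from weak KAM theory and ergodic optimization \citep{Fathi,Bousch,FM}. \citet{DKY} obtain the optimality equation from contracting dynamics on a compact state space; see also \citet{KY}. \citet{FL} allow unbounded costs but take boundedness and equicontinuity of the discounted relative values as hypotheses. Our uniqueness argument is a value-loss argument of the kind used in turnpike theory \citep{McKenzie}. The contribution here is a slope bound that makes the fixed point method work under JNPP's moment condition, together with the short route from that bound to their theorem.

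\section{The Model}

We follow the notation of JNPP. Given an initial action $P_0\in\R$, the decision maker sees an interval $I_t$ in each period $t\ge1$ and then picks $P_t\in I_t$.

\subsection{The Feasible Interval}

\begin{assumption}[Transition Dynamics]\label{a:dyn}
The feasible interval is
\[
I_t=A_tP_{t-1}+B_t+J_t,\qquad J_t=[U_t,V_t],\quad U_t\le V_t .
\]
The shocks $(A_t,B_t,U_t,V_t)$ are identically distributed, and each is independent of all earlier shocks and actions.
\end{assumption}

\begin{assumption}[$L^p$-Stability]\label{a:stab}
For some $p\ge1$, we have $\E|A_t|^p<1$ and $B_t,U_t,V_t\in L^p$.
\end{assumption}

The four components of a shock may be dependent, and $A_t$ may be unbounded and of either sign. We drop the time index for a generic shock and write $I(x)=Ax+B+J$.

\subsection{Policies}

A policy is \emph{admissible} if it selects $P_t\in I_t$ using the history up to and including $I_t$, possibly at random. It is \emph{stationary} if $P_t=\mu(P_{t-1},I_t)$ for a fixed measurable function $\mu$. The actions then form a Markov chain, whose invariant probability measures are the policy's \emph{stationary distributions}.

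\begin{definition}[Reference Rule]
Let $\Pi_I(y)$ be the point of the compact interval $I$ nearest to $y$. The Reference Rule with target function $r:\R\to\R$ is the stationary policy $P_t=\Pi_{I_t}(r(P_{t-1}))$.
\end{definition}

\subsection{Objective: Long-Run Adjustment Costs}

A policy $\pi$ is \emph{optimal} if, from every initial action, it minimizes
\[
\mathcal C(\pi)=\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\E^\pi\big[c(P_{t-1},P_t)\big]
\]
among all admissible policies.

\begin{assumption}[Adjustment Costs]\label{a:cost}
The cost $c:\R^2\to[0,\infty)$ has the following properties.
\begin{enumerate}
\item \emph{Convexity:} $c(x,y)$ is jointly convex, and strictly convex in $y$.
\item \emph{Free Inaction:} $c(x,x)=0$.
\item \emph{Growth:} $c(x,y)\le K(1+|x|^p+|y|^p)$ for some constant $K$.
\end{enumerate}
\end{assumption}

JNPP further require $p\ge2$, $c\in C^2$, and conditions on the first derivatives of $c$. We use none of these, so all of their environments are covered.

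\section{The Optimality of Reference Rules}

Define the undiscounted Bellman operator by
\[
(Th)(x)=\E\Big[\min_{y\in I(x)}\big\{c(x,y)+h(y)\big\}\Big].
\]
The \emph{average cost optimality equation} for a function $h$ and a constant $\lambda$ is $Th=h+\lambda$.

\begin{theorem}[Optimality of Reference Rules]\label{thm:main}
Under Assumptions~\ref{a:dyn}--\ref{a:cost}, the optimality equation has a solution $(h,\lambda)$, with $h$ convex, for which the target
\[
r(x)=\argmin_{y\in\R}\big\{c(x,y)+h(y)\big\}
\]
is well defined and continuous. Moreover:
\begin{enumerate}
\item \emph{Optimality.} The Reference Rule with target $r$ is optimal, and its cost is $\lambda$.
\item \emph{Uniqueness in the Optimality Equation.} For every $x$ and every compact interval $I$, the action $\Pi_I(r(x))$ is the only minimizer of $c(x,\cdot)+h$ on $I$.
\item \emph{Uniqueness in the Long Run.} Every optimal policy satisfies
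\begin{equation}\label{eq:agree}
\lim_{n\to\infty}\frac1n\sum_{t=1}^n\Prob\Big(\big|P_t-\Pi_{I_t}(r(P_{t-1}))\big|\ge\varepsilon\Big)=0
\quad\text{for all }\varepsilon>0 .
\end{equation}
An optimal stationary policy coincides with the Reference Rule almost surely under each of its stationary distributions.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof Outline and Intuition.}
The complete proof is in Appendix~\ref{app:proof} and has three steps.
\begin{enumerate}
\item \textbf{The Slope Bound.} Write the action as $Ax+u$. The feasible offsets $u$ do not depend on $x$, so a change in $x$ passes to the next period multiplied by $A$. Stability makes this shrink a suitable bound on the slope of $h$ by a factor $\rho<1$, while the current cost adds a fixed amount. A large enough bound is therefore preserved, which gives a fixed point.
\item \textbf{The Target.} A strictly convex function is minimized on an interval at the point nearest its global minimizer. If $c(x,\cdot)+h$ had no global minimizer, $h$ would fall at least linearly in one direction. Far out in that direction, the forced return toward the origin would raise $h$ by more than $\lambda$ in expectation, contrary to the optimality equation.
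\item \textbf{The Accounting Identity.} The average cost of any policy is $\lambda$ plus the average amount by which it misses the minimum in the optimality equation. The Reference Rule never misses, and a policy that persistently departs from it pays more.\hfill$\diamondsuit$
\end{enumerate}

\section{Outlook}

The fixed point argument does not show that iterating the normalized Bellman operator converges. Such a result, ideally with a rate, would support the numerical procedure of JNPP. They also raise the question of higher-dimensional actions. Imitation of offsets remains available there. The projection step would have to change, because the minimizer of a convex function on a convex set is generally not the Euclidean projection of its global minimizer.

\appendix

\section{Additional Results: The Limits of Uniqueness}\label{app:examples}

Both examples have $A_t=B_t=0$ and $c(x,y)=(y-x)^2$, and they satisfy all the assumptions of JNPP.

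\smallskip
\textbf{A Constant Interval.} Let $I_t=[0,1]$. For every $m\in[0,1]$, the Reference Rule with constant target $m$ pays nothing after the first period. This gives a continuum of distinct optimal stationary policies.

\smallskip
\textbf{The Uniform Benchmark.} Let $I_t$ be the interval between two independent uniform draws on $[0,1]$, as in JNPP's leading example. All actions from $P_1$ on lie in $[0,1]$. Changing the target of Theorem~\ref{thm:main} outside $[0,1]$ therefore alters the decision rule only in the first period, and by \eqref{eq:identity} below the new rule is still optimal. Continuous modifications with $r(2)=0$ and with $r(2)=1$ choose opposite endpoints of $I_1$ when $P_0=2$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:proof}

We use the Schauder--Tychonoff theorem in this form: a continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point \citep[Theorem~5.28]{Rudin}. Our space is $C(\R)$, with the metrizable topology of uniform convergence on compact sets.

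\begin{proof}
Put $Z=|B|+|U|+|V|$, $z=\|Z\|_p$ and $\alpha=\|A\|_p<1$. The feasible actions after $x$ are the points $Ax+u$ with $u\in B+J$. This set of offsets does not depend on $x$ and lies in $[-Z,Z]$.

\medskip
\noindent\textbf{Step 1: Solving the Optimality Equation.}

\smallskip
\textit{1.1 A Compact Set.}
Choose $N\ge1$ so large that $\rho:=\alpha(1+z/N)^{p-1}<1$, and let $w(s)=(N+s)^{p-1}$ for $s\ge0$. Since $\|N+|A|s+Z\|_p\le N+s+z$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E\big[\,|A|\,w(|A|s+Z)\big]\;\le\;\alpha\,(N+s+z)^{p-1}\;\le\;\rho\,w(s).
\end{equation}
The random variable $\Gamma=K\big(1+2^p+(2|A|+Z)^p\big)$ is integrable. Set $M=\E[\Gamma]/(1-\rho)$ and
\[
\mathcal H=\big\{h:\R\to\R\text{ convex}:\ h(0)=0,\ h\text{ is $Mw(s)$-Lipschitz on $[-s,s]$ for all }s\ge0\big\}.
\]
This set contains $0$ and is closed and convex. By the Arzel\`a--Ascoli theorem it is compact. Its members satisfy $|h(y)|\le M(N+|y|)^p$, so $Th$ is finite for $h\in\mathcal H$. Define $Sh=Th-(Th)(0)$.

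\smallskip
\textit{1.2 Invariance.}
Let $h\in\mathcal H$, and write
\[
(Th)(x)=\E\Big[\min_{u\in B+J}\big\{c(x,Ax+u)+h(Ax+u)\big\}\Big].
\]
The expression in braces is jointly convex in $(x,u)$. Its minimum over $u$ is thus convex in $x$, and so is $Th$.

Now fix $s\ge0$, the shock, and $u\in B+J$. On $[-2s-1,2s+1]$, the convex function $x\mapsto c(x,Ax+u)$ takes values in $[0,\Gamma(1+s)^p]$. Its slopes on $[-s,s]$ lie between those of its chords over $[-2s-1,-s]$ and $[s,2s+1]$, so they are at most $\Gamma w(s)$ in absolute value. The function $x\mapsto h(Ax+u)$ has Lipschitz constant $M|A|\,w(|A|s+Z)$ on $[-s,s]$. Neither bound depends on $u$, so their sum is a Lipschitz constant for the minimum. Taking expectations and using \eqref{eq:holder}, $Th$ is Lipschitz on $[-s,s]$ with constant
\[
\big(\E[\Gamma]+\rho M\big)\,w(s)=Mw(s).
\]
Hence $Sh\in\mathcal H$.

\smallskip
\textit{1.3 The Fixed Point.}
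If $h_k\to h$ in $\mathcal H$, then
\[
\sup_{|x|\le s}|Th_k(x)-Th(x)|\;\le\;\E\Big[\sup_{|y|\le|A|s+Z}|h_k(y)-h(y)|\Big]\longrightarrow0
\]
by dominated convergence, with dominating variable $2M(N+|A|s+Z)^p$. So $S$ is continuous and has a fixed point $h\in\mathcal H$. With $\lambda=(Th)(0)$, this says $Th=h+\lambda$.

\medskip
\noindent\textbf{Step 2: The Target.}
Let $F_x(y)=c(x,y)+h(y)$. This function is continuous in $(x,y)$ and strictly convex in $y$.

\smallskip
\textit{2.1 Existence.}
Suppose that some $F_x$ has no minimizer. Being convex, it is then monotone. Assume first that it decreases. On $[x+1,\infty)$ the slopes of $c(x,\cdot)$ are at least $\kappa:=c(x,x+1)>0$. The slopes of $h$ are therefore at most $-\kappa$ there, and by convexity everywhere. For $s>z/(1-\alpha)$, the optimality equation, $c\ge0$ and Jensen's inequality give
\[
\lambda+h(s)\;\ge\;\E\big[h(|A|s+Z)\big]\;\ge\;h(\alpha s+z)\;\ge\;h(s)+\kappa\big((1-\alpha)s-z\big),
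\]
which fails for large $s$. If $F_x$ increases, the mirror argument applies, with $\kappa=c(x,x-1)$ and the state $-s$. So $F_x$ has a minimizer $r(x)$, which is unique by strict convexity.

\smallskip
\textit{2.2 Continuity.}
Fix $x$ and $\varepsilon>0$. The two inequalities $F_{x'}(r(x)\pm\varepsilon)>F_{x'}(r(x))$ hold at $x'=x$, hence for all $x'$ near $x$. By convexity they force $|r(x')-r(x)|<\varepsilon$. Thus $r$ is continuous, and so is the strictly positive function
\[
\delta_\varepsilon(x)=\min\big\{F_x(r(x)-\varepsilon),\,F_x(r(x)+\varepsilon)\big\}-F_x(r(x)).
\]

\smallskip
\textit{2.3 Projection.}
Let $I$ be a compact interval and $y\in I$. The point $y^*=\Pi_I(r(x))$ lies between $r(x)$ and $y$. The increments of a convex function grow as one moves away from its minimizer, so
\begin{equation}\label{eq:margin}
|y-y^*|\ge\varepsilon\quad\Longrightarrow\quad F_x(y)-F_x(y^*)\ge\delta_\varepsilon(x)>0 .
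\end{equation}
This proves Part 2.

\medskip
\noindent\textbf{Step 3: Optimality and Uniqueness.}

\smallskip
\textit{3.1 The Accounting Identity.}
Fix an initial action and an admissible policy, and put
\[
Y_t=\Pi_{I_t}(r(P_{t-1})),\qquad G_t=F_{P_{t-1}}(P_t)-F_{P_{t-1}}(Y_t)\ge0 .
\]
Since $A_t$ is independent of $P_{t-1}$, both $\|P_t\|_p$ and $\|Y_t\|_p$ are at most $\alpha\|P_{t-1}\|_p+z$. By induction they are at most $D:=|P_0|+z/(1-\alpha)$. All expectations below are therefore finite, and $\E[h(P_t)]$ is bounded in $t$.

The period-$t$ shock is independent of $P_{t-1}$, so Part 2 and the optimality equation give $\E[F_{P_{t-1}}(Y_t)]=\lambda+\E[h(P_{t-1})]$. Substituting this into $\E[G_t]$ and summing over $t$ yields
\begin{equation}\label{eq:identity}
\frac1n\sum_{t=1}^n\E\big[c(P_{t-1},P_t)\big]
=\lambda+\frac1n\sum_{t=1}^n\E[G_t]+\frac{h(P_0)-\E[h(P_n)]}{n}.
\end{equation}
The last term tends to zero. Hence every admissible policy costs at least $\lambda$. The Reference Rule has $G_t=0$ and costs exactly $\lambda$. This proves Part 1.

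\smallskip
\textit{3.2 Other Optimal Policies.}
By \eqref{eq:identity}, an optimal policy has $\frac1n\sum_{t\le n}\E[G_t]\to0$. For every $s>0$, \eqref{eq:margin} and Markov's inequality give
\[
\Prob\big(|P_t-Y_t|\ge\varepsilon\big)\;\le\;\frac Ds+\frac{\E[G_t]}{\min_{|x|\le s}\delta_\varepsilon(x)} .
\]
Average over $t\le n$, let $n\to\infty$, and then let $s\to\infty$. This proves \eqref{eq:agree}.

Finally, suppose that the optimal policy is stationary and has a stationary distribution $\psi$. Integrate \eqref{eq:agree} over $P_0\sim\psi$, using bounded convergence. By stationarity all summands become equal, so each is zero. Since $\varepsilon$ is arbitrary, $P_t=Y_t$ almost surely when $P_0\sim\psi$. This proves Part 3.
\end{proof}

\subsection{An Elementary Substitute for the Fixed Point Theorem}\label{app:elementary}

This subsection is not needed for the proof above. It shows that, given the slope bound, the classical discounting device finds a fixed point of $S$ in a few lines.

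For $\beta\in(0,1)$, put $v_0=0$ and $v_{k+1}=T(\beta v_k)$. The operator $T$ is monotone, commutes with adding constants, and satisfies $T0\ge0$. So $v_k$ increases in $k$, and $g_k=v_k-v_k(0)$ satisfies $g_{k+1}=S(\beta g_k)\in\mathcal H$. Also $v_{k+1}(0)\le\beta v_k(0)+\max_{g\in\mathcal H}(Tg)(0)$, so $v_k(0)$ is bounded. Hence $v_k$ and $g_k$ converge pointwise to finite limits. By compactness $g_k$ converges in $\mathcal H$, and by continuity its limit satisfies $h_\beta=S(\beta h_\beta)$. Any limit point of $h_\beta$ in $\mathcal H$ as $\beta\uparrow1$ is then a fixed point of $S$.

\end{document}
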